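\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{definition}{\begin{trivlist}\item[]{\bf Definition}\em }{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{question}{\begin{trivlist}\item[]{\bf Question} }{\end{trivlist}}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\P{\mathbb P}
\def\H{\mathrm H}\def\O{\mathcal O}\def\A{\mathcal A}\def\B{\mathcal B}
\def\D{\mathcal D}\def\E{\mathcal E}\def\G{\mathcal G}\def\L{\mathcal L}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\Sp{\mathrm{Sp}}\def\eps{\varepsilon}

\begin{document}

\title{Compact deformations of $\mathrm{Sp}$-Hitchin systems\footnote{2020 {\em Mathematics Subject Classification.\/} 14D06, 14H70, 14J42.}}
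\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the curves whose $\Sp$-Hitchin systems deform to compact Lagrangian fibrations with smooth base. Every curve of genus $2\leq g\leq 6$ has this property, and no curve of genus $g\geq 11$ does.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a smooth complex projective curve of genus $g\geq 2$. When $\Sigma$ lies on a K3 surface, its $\mathrm{GL}$-Hitchin system~\cite{hitchin87} is a limit of compact Lagrangian fibrations, by a theorem of Donagi, Ein, and Lazarsfeld~\cite{del97}. Sawon and Shen~\cite{ss21} proved an analogue for the $\Sp$-Hitchin system. They assume that $\Sigma$ is the branch curve of a K3 double cover of a del Pezzo surface, and that it is not hyperelliptic. Their compact fibrations, the {\em K3-del Pezzo systems\/}, are relative Prym varieties of the kind introduced by Markushevich and Tikhomirov~\cite{mt07}. Franco~\cite{franco21} extended the construction to other involutions and linear systems, and showed that it respects the symplectic forms.

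These results start from a surface containing $\Sigma$. They leave open which Hitchin systems are limits of compact Lagrangian fibrations when no surface is given. In this article we answer that question for $\Sp(2n)$ and fibrations with smooth base. We call such a degeneration a {\em compact deformation\/} of the Hitchin system (see Section~\ref{sec:def}). Its total spaces may be singular, its fibres are not assumed to be Prym varieties, and no compactification of the Hitchin base is prescribed.

Let $\D_g$ be the closure, in the moduli space $\mathcal M_g$ of smooth curves, of the locus of members of $|-2K_T|$, where $T$ runs through the del Pezzo surfaces of degree $g-1$.

\begin{thm}\label{main}
For every $g\geq 2$ and $n\geq 1$ the following are equivalent.
\begin{enumerate}[(a)]
\item The $\Sp(2n)$-Hitchin system of $\Sigma$ has a compact deformation.
\item There is a flat projective family of fibrations over projective space whose general member is a K3-del Pezzo system, and whose special member restricts over an affine chart to the $\Sp(2n)$-Hitchin system of $\Sigma$.
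\item The curve $\Sigma$ belongs to $\D_g$.
\end{enumerate}
These conditions hold for every curve if $g\leq 6$. They hold on a non-empty closed subset of $\mathcal M_g$ of dimension at most $g+9<3g-3$ if $7\leq g\leq 10$. They hold for no curve if $g\geq 11$.
\end{thm}

The implication from (c) to (b) extends the theorem of Sawon and Shen, for example to all hyperelliptic and trigonal curves of genus at most six. The main work is the implication from (a) to (c). For $g\geq 5$ we prove more: up to isogeny, every compact deformation consists of Prym fibrations of K3 surfaces with anti-symplectic involutions (Theorem~\ref{converse}).

To find the K3 surface we study sections of the fibration over lines in its base. Their monodromy group is finite and contains reflections. The resulting root system singles out a section that sweeps out a curve in each fibre. The surface is then the leaf space of the null foliation on this family of curves. This last idea is due to Hurtubise and Markman~\cite{hm98}; see also Sawon~\cite{sawon08} for compact fibrations by Jacobians. In those articles the curves are part of the data. Our treatment of the base draws on Matsushita~\cite{matsushita05}, Hwang~\cite{hwang08}, and Bakker and Schnell~\cite{bs23}.

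Section~2 collects facts about spectral curves and constructs the deformations. Section~3 proves the converse.

\section{$\Sp$-Hitchin and K3-del Pezzo systems}

Throughout we put
$$d=g-1,\qquad N=n(2n+1)d,\qquad m=4n^2d=2N-2nd.$$
When working over a pointed curve $(Z,0)$, with local coordinate $t$, we freely shrink $Z$ and make finite base changes.

\subsection{$\Sp$-Hitchin systems}\label{sec:hitchin}

We recall the spectral description from~\cite{hitchin87}. Let $y$ be the tautological section of $K_\Sigma$ on $T^*\Sigma$, let $\sigma$ be the involution $y\mapsto -y$, and let
$$W=\{w_0y^{2n}+w_1y^{2n-2}+\cdots+w_n\;|\;w_j\in\H^0(\Sigma,K_\Sigma^{2j})\}.$$
The Hitchin system $M\rightarrow A$ has base $A=\{w_0=1\}\subset\P(W)\cong\P^N$. Write $A^0$ for the set of $b\in A$ whose spectral curve $C_b\subset T^*\Sigma$ is smooth. Such a curve has genus $m+1$, and $\sigma$ has $4nd$ fixed points on it. The fibre over $b$ is the Prym variety of $C_b\rightarrow D_b=C_b/\sigma$. The anti-invariant groups $\H^1(C_b,\Q)^-$ form a variation of Hodge structure $V$, polarized by the cup product.

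For the rest of this subsection let $g\geq 5$. Each $z\in T^*\Sigma$ defines a hyperplane $H_z=\{w(z)=0\}$, and $z\mapsto H_z$ embeds $T^*\Sigma/\sigma$ in $\P(W^\vee)$. The zero section $\Sigma$ has degree $4nd$. The hyperplane section $D_b$ is embedded by a line bundle $L$ of degree $m=2g(D_b)-2+2nd$, and the symplectic form identifies
$$T_bA=W/\C b=\H^0(D_b,L)=\H^0(C_b,K_{C_b})^-.$$
So the Abel-Prym map $z\mapsto z-\sigma z$ is an immersion of $C_b$ in the Prym variety, with Gauss map $z\mapsto H_z$. Its conormal bundle is the pullback of the kernel of $\H^0(L)\otimes\O\rightarrow L$. This kernel is stable because $m>2g(D_b)$~\cite{el92}. Therefore
\begin{equation}\label{slope}
\mbox{the conormal bundle is semistable, of slope }-2m/(N-1)>-4.
\end{equation}

By Brylinski~\cite{brylinski86}, the Radon transform is an equivalence between perverse sheaves on $\P(W^\vee)$ and on $\P(W)$, both taken modulo constant sheaves. Applied to an intersection complex, this gives the following.
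\begin{enumerate}
\item[(R)] Let $\mathbb L$ be a rank one local system on an open subset of an irreducible surface in $\P(W^\vee)$. The local system formed by the groups $\mathrm{IH}^1(-,\mathbb L)$ of the general hyperplane sections has at most one non-constant composition factor.
\end{enumerate}

\begin{lemma}\label{monodromy}
(i) Over a general point of any component of the discriminant, $M$ is smooth. The local monodromy there on $\H_1(C_b,\Z)^-$ is $1+\nu$, where $\nu$ has rank one and is not divisible by any integer greater than one.

(ii) Every subgroup of finite index in $\pi_1(A^0)$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
The components are the dual varieties of $\Sigma$ and, if $n\geq 2$, of $T^*\Sigma/\sigma$. At a general point the spectral curve has one fixed node, or two nodes exchanged by $\sigma$. It is integral, since two components would have intersection number at least $2d$. The Higgs bundles in the fibre are therefore stable with automorphism group $\pm1$, and $M$ is smooth there.

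In the first case $\nu=\pm\langle-,\delta\rangle\delta$, where $\delta$ is the vanishing cycle. The preimage of an arc joining one of the colliding branch points to a third is an anti-invariant cycle meeting $\delta$ once. In the second case $\nu=\pm\langle-,\delta\rangle(\delta-\sigma\delta)$. Since the nodal curve is irreducible, there is a cycle $\gamma$ with $\langle\gamma,\delta\rangle=1$ and $\langle\gamma,\sigma\delta\rangle=0$. Then $\nu(\gamma-\sigma\gamma)=\pm(\delta-\sigma\delta)$ is primitive. This proves (i).

The ruled surface compactifying $T^*\Sigma$ has no anti-invariant $\H^1$, so $V$ has no constant part. Being semisimple, it is irreducible by (R). The monodromy group is generated by meridians, which are unipotent. Its Zariski closure is thus connected, and (ii) follows.
\end{proof}

A line $\ell\subset\P(W)$ is a pencil of curves. Each base point $z$ gives a section $z-\sigma z$ of the Prym fibration over $\ell\cap A^0$.

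\begin{lemma}\label{independent}
Let $\ell$ lie outside a certain subset of codimension two in the Grassmannian. Choose one point from each pair $\{z,\sigma z\}$ of base points of $\ell$ not on $\Sigma$. The resulting sections are linearly independent over $\Z$.
\end{lemma}

\begin{proof}
Suppose that $\{w=0\}$ has a component that is not $\sigma$-invariant. This component and its conjugate cut the same divisor on $\Sigma$, of degree at least $2d$. So $w_n$ vanishes on $2E$ for some effective divisor $E$ of degree three. As $K_\Sigma^{2n}(-2E)$ is non-special, such $w$ form a set of codimension at least three. We may therefore assume that $\ell$ meets $A^0$ and that all components of all its members are invariant.

A relation $\sum k_i(z_i-\sigma z_i)\sim 0$ on the generic member is given by a rational function $f$ on $T^*\Sigma$ whose divisor consists of such components. Then $f/\sigma^*f$ is a unit on $T^*\Sigma$, hence constant. Its divisor on the generic member is $2\sum k_i(z_i-\sigma z_i)$, so every $k_i$ vanishes.
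\end{proof}

\subsection{Branch curves}

\begin{lemma}\label{locus}
(i) The locus $\D_g$ equals $\mathcal M_g$ for $g\leq 6$. It is non-empty of dimension at most $g+9$ for $7\leq g\leq 10$, and it is empty for $g\geq 11$.

(ii) It contains every curve of genus $g\geq 2$ that is fixed pointwise by an anti-symplectic involution of a K3 surface.
\end{lemma}

\begin{proof}
Del Pezzo surfaces have degree $1\leq d\leq 9$, and the pairs $(T,\Sigma)$ depend on $3d+(10-2d)=g+9$ parameters. For $g\leq 6$ a general curve has a plane sextic model with $10-g$ nodes~\cite{eh83}. These sextics form an irreducible variety of dimension $g+17$~\cite{harris86}. Those with nodes in general position depend on $2(10-g)+3d=g+17$ parameters, so they are dense. Blowing up the nodes proves (i).

For (ii), contract all curves disjoint from $\Sigma$, among them the other fixed curves, and divide by the involution. The resulting surface $T$ has quotient singularities, and $\Sigma\in|-2K_T|$ is an ample curve in its smooth locus. Quotient singularities of index at most two are T-singularities, so $T$ has a $\Q$-Gorenstein smoothing to del Pezzo surfaces~\cite[Proposition~3.1 and Section~6]{hp10}. The curve $\Sigma$ deforms with $T$, because $\H^1(T,-2K_T)=0$ by Kawamata-Viehweg vanishing.
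\end{proof}

\subsection{The deformation}\label{sec:def}

A symplectic variety is a normal variety with a symplectic form on its smooth locus that extends holomorphically to a resolution.

\begin{definition}
A compact system is a morphism from a projective symplectic variety onto a smooth projective variety whose general fibre is a Lagrangian abelian variety.

A compact deformation of $M\rightarrow A$ consists of a smooth quasi-projective morphism $\B\rightarrow Z$ to a smooth pointed curve, a projective morphism $\pi:\X\rightarrow\B$ with $\X$ flat over $Z$, and a relative two-form $\Omega$ on the smooth locus of $\X\rightarrow Z$. The fibre over $0$ must be $M\rightarrow A$ with its symplectic form. The other fibres $X_t\rightarrow B_t$ must be compact systems with symplectic forms $\Omega_t$.
\end{definition}

Let $S\rightarrow T$ be a K3 double cover of a del Pezzo surface, branched along $\Sigma$. The Prym varieties of the smooth double covers of curves in $|n\Sigma|$ lie in a moduli space of sheaves on $S$. By the K3-del Pezzo system we mean the normalization of their closure. For very general $S\rightarrow T$ it is a symplectic variety~\cite[Proposition~1.1]{bcgpsv24}.

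\begin{lemma}\label{existence}
Condition (c) of Theorem~\ref{main} implies (a) and (b).
\end{lemma}

\begin{proof}
Choose a smooth family of curves over $(Z,0)$ with special fibre $\Sigma$, whose other fibres are the branch curves of a family of double covers $S_t\rightarrow T_t$. We can arrange that the family has a very general member.

We first rescale the surfaces. Let $\O$ be the local ring of $Z$ at $0$ and $\overline R$ the relative canonical ring of the curves over $\O$. Let $R$ be the section ring of the ramification curve on the generic K3 surface, and $y\in R_1$ its equation. Then $R/(y)=\overline R[t^{-1}]$. The involution negates $y$ and acts trivially on this quotient. Lift generators of $\overline R$ to invariant elements $a_i\in R$. Each of the finitely many defining relations $f$ satisfies $f(a)=yh_f(y,a)$ for a polynomial $h_f$ over $\O[t^{-1}]$. After replacing $y$ by $t^{-e}y$ with $e\gg0$, every $h_f$ has coefficients in $t\O$.

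Let $\mathcal R\subset R$ be the $\O$-algebra generated by $y$ and the $a_i$. Then $\mathcal R/t$ is a quotient of $(\overline R/t)[y]$ with the same Hilbert function, so these rings agree. Thus $\mathrm{Proj}\,\mathcal R$ is a flat family of surfaces with involution, joining the $S_t$ to the one-point compactification of $T^*\Sigma$. The invariant part of $\mathcal R_{2n}$ defines a $\P^N$-bundle $\overline\B\rightarrow Z$ with special fibre $\P(W)$. Remove $\P(W)-A$ to get $\B$. Take the closure of the smooth Prym varieties in the fibre product of $\overline\B$ with the relative moduli space of semistable sheaves~\cite{simpson94}. Let $\overline\X$ be its normalization and $\X$ the part over $\B$.

The family $\overline\X\rightarrow Z$ is flat and projective. After shrinking $Z$ its fibres over $t\neq0$ are K3-del Pezzo systems. They are symplectic varieties, as one sees by resolving them simultaneously over an open subset of $Z$. Away from the apex of the cone the surfaces carry a relative symplectic form, and Mukai's form gives $\Omega$, as in~\cite{del97,franco21}.

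It remains to show that $X_0=M$. On sheaves supported on curves of $\B$, the functor $\tau(\mathcal F)=\mathcal Ext^1(\sigma^*\mathcal F,\O(-2n))$ is an involution compatible with base change. Consider semistable sheaves $\mathcal F$ with an isomorphism $\psi:\mathcal F\rightarrow\tau(\mathcal F)$ such that $\tau(\psi)=\pm\psi$, the sign being the one that occurs for the structure sheaf of a smooth curve. The stack of these pairs is affine over the stack of sheaves. So it has a good moduli space $\mathcal Q$, compatible with base change~\cite{alper13}. At $t=0$ the spectral correspondence, twisted by $K_\Sigma^{n-1/2}$, turns $\psi$ into a symplectic form for which the Higgs field is skew. Hence $\mathcal Q_0=M$. This connected scheme is normal~\cite{hss21,simpson94}.

It follows that the closure of the smooth Prym varieties in $\mathcal Q$ has special fibre $M$, and is normal along $M$. Forgetting $\psi$ is quasi-finite along $M$, since a polystable Higgs bundle has at most one symplectic structure up to isomorphism. By Zariski's main theorem, $M$ is open in $X_0$. It is also closed, being proper over $A$. As $\X\rightarrow\B$ has connected fibres, $X_0=M$.
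\end{proof}

\section{From compact deformations to K3 surfaces}

In this section $g\geq 5$, and $\X\rightarrow\B\rightarrow Z$ is an arbitrary compact deformation. The map $\pi$ is smooth over an open set $\B^0\supset A^0$, where it is a torsor under a polarized abelian scheme $\A$. We again write $V=R^1\pi_*\Q$, and identify it with its dual by the polarization. Its Hodge bundle $F=\H^{1,0}$ is identified with $T_{\B/Z}$ by $\Omega$.

For general $t$, the monodromy group of $V$ on $B_t$ contains that of the Hitchin system. By Lemma~\ref{monodromy}, a very general fibre of $X_t\rightarrow B_t$ is therefore a simple abelian variety.

\subsection{The base}

Let $Y$ be a smooth variety with a rational map to $\B^0$. Denote by $\E(Y)$ the sheaf on $Y$ of holomorphic sections of $\omega_Y\otimes F$ that are locally $L^2$ for the Hodge metric. It is the $(N-1)$st direct image of the canonical bundle of a smooth projective model of the pulled back fibration. We use three results of Koll\'ar~\cite{kollar86} and Zucker~\cite{zucker79}.
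\begin{enumerate}
\item[(E1)] The higher direct images of $\E(Y)$ under a surjective projective morphism are torsion-free.
\item[(E2)] In codimension one, $\E(Y)\otimes\omega_Y^{-1}$ is the upper canonical extension of $F$. Its formation commutes with restriction to curves that cross the discriminant transversally at general points.
\item[(E3)] If $Y$ is a complete curve, then $\H^0(\E(Y))$ is the $(2,0)$ part of $\H^1(Y,j_*V)$, where $j$ is the inclusion of the locus of smooth fibres. Moreover $\H^1(\E(Y))=0$ if and only if $V$ has no invariants on $Y$.
\end{enumerate}

The next lemma is a version of Matsushita's theorem~\cite{matsushita05}.

\begin{lemma}\label{hodge}
For $t\neq0$, local holomorphic one-forms on $B_t$ have locally bounded Hodge norm, and $\E(B_t)=\omega_{B_t}\otimes T_{B_t}$.
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\kappa$ on a functorial resolution of $X_t$. The Hamiltonian vector field of a local function $h$ lifts to the resolution, so its length is locally bounded. The mean of its squared length over a smooth fibre is $\|dh\|^2$, up to a constant. Contracting an $L^2$ section with $dh$ therefore gives an $L^2$ form of top degree, which is holomorphic. Thus $\E\subset\omega\otimes T$.

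Conversely, a section $\beta$ of $\omega\otimes T=\Omega^{N-1}$ gives a holomorphic form $\eta=\pi^*\beta\wedge\Omega_t$ on the resolution. The squared $L^2$ norm of $\beta$ is a multiple of $\int\eta\wedge\overline\eta\wedge\kappa^{N-1}$, which is locally finite.
\end{proof}

\begin{lemma}\label{base}
We may identify $\B$ with the complement in $\P^N\times Z$ of a hyperplane in the special fibre.
\end{lemma}

\begin{proof}
{\em The general fibre.} Since $V$ is not isotrivial, Lemma~\ref{hodge} and (E2) show that $-K_{B_t}$ has positive degree on a general complete intersection curve. So $B_t$ is uniruled~\cite{mm86}. A rational curve through a very general point is free, and (E2) applies to a very general deformation $\ell$ of it. If $V|_\ell$ had invariants then it would be constant, by the theorem of the fixed part and simplicity of the fibre. Then $T_{B_t}|_\ell$ would be trivial, although it contains $\O(2)$. So (E3) shows that $T_{B_t}|_\ell$ is ample, and $-K_{B_t}\cdot\ell\geq N+1$. By~\cite{cms02}, $B_t\cong\P^N$. On a general line we now have
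\begin{equation}\label{line}
\E(\ell)=\omega_\ell\otimes T_{\P^N}|_\ell=\O\oplus\O(-1)^{N-1}.
\end{equation}

{\em Limits of lines.} Choose a general point $a\in A^0$ and a general direction $v$ at $a$. Extend them to a family $(a(t),v(t))$ whose lines $\ell_t\subset B_t$ satisfy~(\ref{line}). Take a regular semistable model $\L\rightarrow Z$ of these lines, with a morphism $f$ to a projective closure of $\B$. Let $E$ be the connected component of $f^{-1}(a)$ that meets the section $a(t)$. The components of $\L_0$ disjoint from $E$ form tails, which we blow down to smooth points. Now $f$ is only rational, but it maps a neighbourhood of $E$ and the generic points of $\L_0$ to $\B^0$. All nodes of $\L_0$ lie in $E$.

By (E1) and~(\ref{line}), the first direct image of $\E(\L)$ on $Z$ vanishes. The same holds for the vector bundle $\E'=\E(\L)^{\vee\vee}$, since $\E'/\E(\L)$ has finite length. Hence $h^0(\E'|_{\L_0})=1$. The relative differential $df$ is a section of $\E'$ in codimension one, and so everywhere. It vanishes at the nodes of $\L_0$. Its restriction to any component of $\L_0$ therefore extends by zero to a section of $\E'|_{\L_0}$. Consequently exactly one component is not contracted by $f$.

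Blow down the other components, so that $\L_0\cong\P^1$ and $f$ is regular at the image of $E$. If a vector bundle on $\P^1$ has $h^0=1$, its non-zero sections vanish nowhere. So $f|_{\L_0}$ is an immersion at this point. In particular the two-jets of the lines $\ell_t$ at $a(t)$ converge.

{\em The projective connection.} In local coordinates $h$ on the fibres of $\B$, lines are the curves for which $\ddot h+\Pi(\dot h,\dot h)$ is proportional to $\dot h$. The trace-free symmetric tensor $\Pi$ is meromorphic, and regular for $t\neq0$. If it had a pole along $t=0$, its leading term $\Pi'$ would satisfy $\Pi'(v,v)\wedge v\neq0$ for general $(a,v)$. This contradicts the convergence of two-jets. So $\Pi$ is regular on all of $\B$.

By Tsen's theorem we can trivialize $\B$ over $Z-\{0\}$. Normalize the affine coordinates $u$ so that along $a(t)$ we have $u=0$, $du=dh$, and $d\det(\partial u/\partial h)=0$. Then $u$ is the normalized developing map of the flat projective connection $\Pi$. It is thus holomorphic at $t=0$, and it continues along every path in $A$ as a local isomorphism to $\P^N$. We obtain a birational \'etale morphism $\B\rightarrow\P^N\times Z$, that is, an open immersion. Since $A\cong\C^N$ is affine, with constant units and trivial Picard group, its complement is a hyperplane.
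\end{proof}

Let $\Delta\subset\P^N\times Z$ be the union of the divisors around which $V$ has non-trivial monodromy. By Puiseux expansion, we may assume the following outside a subset of codimension two in the special fibre: locally $\Delta$ is a union of smooth branches, transversal to $t=0$ and disjoint for $t\neq0$.

\begin{lemma}\label{branch}
At a general point of any component of the discriminant in $A$, the divisor $\Delta$ has only one branch.
\end{lemma}

\begin{proof}
Take a small disc on a general line, centred on the component. Its preimage in $M$ is smooth, by Lemma~\ref{monodromy} and Bertini's theorem. By Ehresmann's theorem its preimages in the nearby $X_t$ are diffeomorphic to this one. Their first cohomology is the space of invariants of $V$ on the disc, by the local invariant cycle theorem. So these invariants form the same hyperplane for all small $t$.

The monodromy around the $i$th branch is therefore $1+k_i\nu$. The $k_i$ are integers because $\nu$ is indivisible, and they are positive because the polarization fixes the sign of a unipotent monodromy. Their sum is one.
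\end{proof}

From now on we use only the rational variation $V$ on $A^0$, its isomorphism $T_A\cong F$, and Lemma~\ref{branch}.

\begin{lemma}\label{linear}
We may assume that $A\subset\P^N$ is the standard inclusion $A\subset\P(W)$.
\end{lemma}

\begin{proof}
In this proof, lines and degrees refer to the inclusion of Lemma~\ref{base}. Let $\ell$ be a general line, with affine coordinate $s$. For a local function $h$, the function $\log\|dh\|$ on $\ell\times\{t\}$ is subharmonic when $t\neq0$, by Lemma~\ref{hodge} and the semipositivity of $F$. The maximum principle bounds it above uniformly in $t$, and hence also at $t=0$. As in Lemma~\ref{hodge}, on the special fibre we get
\begin{equation}\label{inclusion}
\E(\ell)\subset\omega_\ell\otimes T_{\P^N}|_\ell,\qquad h^0(\E(\ell))\leq1.
\end{equation}

For general $x\in\Sigma$, let $U_x$ be the set of $(b,z)\in A\times T^*_x\Sigma$ with $z\in C_b$. It is finite of degree $2n$ over $A$, and eliminating $w_n(x)$ shows that $U_x\cong\C^N$. A smooth projective model of the family of spectral curves over $\ell$ has $h^0(\E(\ell))$ independent anti-invariant two-forms. It maps to $\Sigma$. The fibre over $x$ is the smooth model of $U_x|_\ell$, which is irreducible by Bertini's theorem. If its Prym variety has dimension $r$, then Fujita's semipositivity theorem~\cite{fujita78} and Riemann-Roch on $\Sigma$ give at least $rd$ anti-invariant two-forms. So $r=0$. The involution has fixed points, over the zeros of $w_n(x)$. Hence $U_x|_\ell$ is rational, and its smooth model has exactly two fixed points. The zeros of $w_n(x)$ on $\ell$ are simple, so $\deg w_n\leq2$.

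{\em The case $n=1$.} By (E3) we have $\chi(\E(\ell))\geq0$, so the inclusion~(\ref{inclusion}) has colength at most one. Thus $s^{-1}ds\otimes\partial_s$ is $L^2$ near $s=\infty$. Up to a constant,
$$\|\partial_s\|^2=\int_\Sigma|\partial_sw_1|^2/|w_1|.$$
If $\deg w_1=2$, this is bounded away from zero as $s\rightarrow\infty$ by Fatou's lemma, a contradiction. So $\deg w_1=1$.

{\em The case $n=2$.} Put $w'=w_1^2-4w_2$. The quotient of $U_x|_\ell$ by $\sigma$ is rational, so $\deg w'\leq2$, and hence $\deg w_1=1$. If $w_2$ and $w'$ both had degree two, then $y^2$ would have two simple zeros and two simple poles on this quotient, giving four fixed points. So either $(w_1,w_2)$ or $(2w_1,w')$ is a system of affine coordinates. If the spectral curve of $(w_1,w_2)$ has sheets $\pm y_1,\pm y_2$, that of $(2w_1,w')$ has sheets $\pm y_1\pm y_2$. This is the bigonal construction. It induces an isogeny of Prym varieties~\cite{pantazis86}, which respects the tautological one-forms up to a constant. Thus $(w_1,w_2)\mapsto(2w_1,w')$ preserves $V$ and $T_A\cong F$, and we compose with this automorphism if necessary.

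{\em The case $n\geq3$.} Let $\overline U$ be the normalization of $\P^N$ in $U_x$. Its general linear sections of dimension at least two are normal, so they have $\H^1(\O(-1))=0$~\cite{mumford67}. Starting from the rational curve section, we find inductively that they have $\H^1(\O)=0$, and then that $h^0(\overline U,\O(1))=N+2n$. These sections map $\overline U$ finitely and birationally onto a variety of minimal degree $2n\geq6$. Such a variety is a rational normal scroll, possibly a cone~\cite{eh87}. It is normal, so it equals $\overline U$.

The scroll has a unique pencil of linear spaces $\P^{N-1}$, whose base locus is its singular locus. This gives a morphism $\zeta:U_x\rightarrow\P^1$ of degree one on the general curve section, and we may assume $\sigma^*\zeta=-\zeta$. The two invariant members of the pencil are fixed pointwise, since they inject into $\P^N$. But the fixed locus in $U_x$ is the irreducible divisor $y=0$. So we may assume that $\zeta$ is a regular function on $U_x\cong\C^N$ with this divisor, and hence a multiple of $y$. It follows that $H_z\cap A$ is a hyperplane for every $z\in T_x^*\Sigma$. The irreducible polynomials $w\mapsto w(z)$ thus have degree one. As $x$ varies they span $W^\vee$.
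\end{proof}

\subsection{Sections over lines}

Let $G$ be the Grassmannian of lines in $\P(W)$. Consider the generic line over an algebraic closure of $\C(G\times Z)$. Let $\Lambda$ be the group of rational sections of $\A$ over this line, tensored with $\Q$. It has finite dimension by the Lang-N\'eron theorem. The Galois group acts on it through a finite quotient, which defines a normal finite cover $\G\rightarrow G\times Z$. After a base change, $\G$ has irreducible general fibre over $Z$ and is unramified at the generic point of $t=0$. Write $\Gamma$ for its Galois group.

We use the following consequence of Bertini's irreducibility theorem: an irreducible generically finite cover of projective space to which a general line lifts is birational. Let $\mathcal F_t\rightarrow\G_t$ be the universal line. Applying this remark to the Stein factorization of $\mathcal F_t\rightarrow B_t$, we see that its general fibre is irreducible. Hence a general pencil of lines through a general point has monodromy group $\Gamma$.

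For very general $(\ell,t)$, the theorem on normal functions~\cite{zucker79} identifies $\Lambda$ with the space of Hodge classes in $\H^1(\ell,j_*V)$. Minus the intersection form is positive definite on $\Lambda$. By~(\ref{line}), the $(2,0)$ part is spanned by the class of $\Omega_t$. This class is flat as $\ell$ varies, since it is the restriction of a class on $B_t\cap\B^0$. Thus $\Lambda$ consists of the rational classes orthogonal to it.

At $t=0$, a general line has base points $z_1,\sigma z_1,\ldots,z_m,\sigma z_m$. Blow them up on the ruled surface compactifying $T^*\Sigma$. The anti-invariant part of $\H^2$ is spanned by the differences $e_i$ of conjugate exceptional curves. These are orthogonal to all components of fibres, since those are invariant. So $\Lambda_0=\H^1(\ell,j_*V)$ has basis $e_1,\ldots,e_m$, with $(e_i,e_j)=2\delta_{ij}$, and $e_i$ is the class of the section $z_i-\sigma z_i$.

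A general pencil of lines through $b\in A^0$ cuts a Lefschetz pencil on $D_b$. For each special line in it, exactly one of two things happens: one $z_i$ lies on $\Sigma$, or two of the pairs $\{z_i,\sigma z_i\}$ coincide away from $\Sigma$. The monodromy on $\Lambda_0$ is therefore the group of all signed permutations of the $e_i$.

Fix a component of $\G_0$. Specializing sections to it gives a map $\mathrm{sp}:\Lambda\rightarrow\Lambda_0$.

\begin{lemma}\label{reflection}
There is an orthogonal decomposition $\Lambda=\Lambda'\oplus\ker(\mathrm{sp})$ such that $\mathrm{sp}:\Lambda'\rightarrow\Lambda_0$ is a bijective isometry. Let $\alpha_i\in\Lambda'$ correspond to $e_i$. At a general point of the chosen component where $z_i\in\Sigma$, the stabilizer in $\Gamma$ is generated by the reflection in $\alpha_i$.
\end{lemma}

\begin{proof}
Remove from $\ell$ small discs around the points outside $A^0$, obtaining $\ell^0$. For small $t\neq 0$ there are mutually adjoint maps
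$$\H^1_c(\ell^0,V)\longrightarrow\H^1(\ell\times\{t\},j_*V)\longrightarrow\H^1(\ell^0,V).$$
They commute with the monodromy along loops of general lines in the special fibre. Their composition has image $\Lambda_0$, and the second restricts to $\mathrm{sp}$. Let $\Lambda'$ be spanned by the images of the classes $\gamma\xi-\xi$, where $\xi\in\H^1_c$ and $\gamma$ is such a loop. These images are orthogonal to $\Omega_t$, so $\Lambda'\subset\Lambda$. They map onto $\Lambda_0$, which has no invariants. By adjointness, $\Lambda'$ is orthogonal to $\ker(\mathrm{sp})$ and maps isometrically.

A general line with a base point on $\Sigma$ is a general tangent line to the dual hypersurface of $\Sigma$. It is simply tangent at one point, and it meets the rest of $\Delta\cap\{t=0\}$ transversally at general points. Consider nearby $(\ell,t)$ with $t\neq0$. By Lemma~\ref{branch} and the description of $\Delta$ preceding it, the points of $\ell\cap\Delta$ stay distinct, except that two of them collide along a smooth hypersurface transversal to $t=0$. The stabilizer is generated by the monodromy $\gamma$ around this hypersurface.

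Near the collision, $j_*V$ is an extension of a rank one sheaf, vanishing at the two points, by a constant sheaf. So the space of vanishing cycles has dimension one, and $\gamma-1$ has rank at most one. As $\gamma$ is an isometry sending $\alpha_i$ to $-\alpha_i$, it is the reflection.
\end{proof}

Choose a $\Gamma$-stable lattice $\Lambda_\Z\subset\Lambda$ of actual sections, divisible enough that the kernel of $\mathrm{sp}$ specializes to the zero section. Fix a very general $b\in A^0$ and a very general pencil $\lambda$ of lines through $b$. Let $\Y$ be the preimage of $\lambda\times Z$ in $\G$; it is a normal surface. Let $\A_b\rightarrow Z$ be the abelian scheme over $\{b\}\times Z$. Evaluating sections at $b$ gives a $\Gamma$-equivariant map
$$p:\Y\dashrightarrow\mathrm{Hom}(\Lambda_\Z,\A_b),$$
with components $p_\beta$ for $\beta\in\Lambda_\Z$. The polarization $\Theta_b$ of $\A_b$ and the form on $\Lambda$ define a relatively ample class $\Theta$ on the target.

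\begin{lemma}\label{regular}
The map $p$ is a morphism.
\end{lemma}

\begin{proof}
Extend $\beta\mapsto p_\beta^*$ linearly, and let $(\beta_k)$ be an orthonormal basis of $\Lambda\otimes\mathbb R$. For a holomorphic one-form $\gamma$ on $\A_{b,t}$, put
$$I_t(\gamma)=\frac1{|\Gamma|}\sum_k\int_{\Y_t}i\,p_{\beta_k}^*\gamma\wedge\overline{p_{\beta_k}^*\gamma}.$$
At $t=0$ only the vectors $\alpha_i/\sqrt2$ contribute on the chosen component. The Abel-Prym map pulls $\gamma$ back to $2\gamma$, and the $m$ points $z_i$ account for half the sheets of $C_b\rightarrow\lambda$. So $I_0(\gamma)=\|\gamma\|^2$.

We claim that $I_t(\gamma)\leq\|\gamma\|^2$ for very general $t$. Let $P\rightarrow\lambda$ be the blow-up at $b$ of the plane swept out by $\lambda$, with exceptional curve $e$. Since $V$ has no invariants, $\mathrm{IH}^2(P,V)$ is primitive, and so it is polarized by its intersection form~\cite{saito88}. The Gysin class $\gamma\cdot[e]$ has type $(2,1)$. Its Hodge norm is $\|\gamma\|$, because $e^2=-1$.

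By the decomposition theorem for $P\rightarrow\lambda$, the group $\H^1(\lambda,j_*\Lambda)$ is a polarized sub-Hodge structure of $\mathrm{IH}^2(P,V)$. Its Hodge norm is the $L^2$ norm of $\Lambda$-valued one-forms. After pulling back to $\Y_t$, the class of the section $\beta$ restricts on $e$ to the homomorphism $p_\beta^*:\H^1(\A_{b,t})\rightarrow\H^1(\Y_t)$. By the projection formula, the orthogonal projection of $\gamma\cdot[e]$ to $\H^1(\lambda,j_*\Lambda)$ is therefore $\pm\sum_kp_{\beta_k}^*\gamma\otimes\beta_k$. Its squared norm is $I_t(\gamma)$, which proves the claim.

Now sum over an orthonormal basis of forms $\gamma$. The degree of $p^*\Theta$ on $\Y_t$ is at most the sum of its degrees on the components of $\Y_0$. So every exceptional curve in a resolution of $p$ has degree zero, and is contracted.
\end{proof}

\begin{lemma}\label{orbit}
There is an $\eps\in\Lambda_\Z$ whose orbit $\Xi=\Gamma\eps$ is mapped $k$-to-one by $\mathrm{sp}$ onto a non-zero multiple of $\{\pm e_1,\ldots,\pm e_m\}$, and which is of one of the following types.
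\begin{enumerate}
\item[(B)] $k=1$, and $\Xi$ is a multiple of $\{\pm\alpha_1,\ldots,\pm\alpha_m\}$.
\item[(A)] $k=1$, and $\Gamma$ acts on $\Xi$ as the full symmetric group.
\item[(D)] $k=2$, $\Xi=-\Xi$, and $\Gamma$ acts on $\Xi/\pm1$ as the full symmetric group.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $\Y_0$ is connected. So $\Gamma$ is generated by the stabilizer of the chosen component and the stabilizers $\Gamma_q$ of the points $q$ on it. The former acts on the $\alpha_i$ by all signed permutations.

Suppose $\Gamma_q\neq1$. The line $\ell$ under $q$ is then a very general point of a component of the branch divisor in $G\times\{0\}$, and $b$ is very general on $\ell$. By Lemma~\ref{regular}, $\Gamma_q$ fixes the homomorphism $p(q):\Lambda_\Z\rightarrow\A_{b,0}$. Hence it fixes pointwise the orthogonal complement of $\ker p(q)$. Lemma~\ref{independent} computes this kernel, and leaves three possibilities.
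\begin{itemize}
\item The base points are distinct. Then $\Gamma_q$ fixes every $\alpha_i$.
\item Some $z_i$ lies on $\Sigma$. Then $\Gamma_q$ is generated by the reflection in $\alpha_i$.
\item After relabelling, $z_i=z_j$. Then $\Gamma_q$ fixes $\alpha_i+\alpha_j$ and all the other $\alpha_l$.
\end{itemize}

The finite set $\Phi=\Gamma\alpha_1$ is stable under its own reflections, by Lemma~\ref{reflection}. Its vectors have equal length and rational inner products, so it is a simply laced root system. By symmetry, the $\alpha_i$ lie either in distinct irreducible components or all in one. In the first case, an automorphism fixing $\alpha_i+\alpha_j$ permutes $\alpha_i$ and $\alpha_j$. So $\Gamma$ preserves $\{\pm\alpha_i\}$, and we have type (B).

In the second case all our generators preserve the component, so $\Phi$ is irreducible. Its rank is at least $m\geq16$, so it is of type $A$ or $D$. In standard coordinates $\eps_a$, its automorphisms are signed permutations. Orthogonal roots have equal or disjoint supports, and at most two can share a support. By symmetry the supports of the $\alpha_i$ are disjoint, say $\alpha_i=\eps_i-\eps_{i+m}$. Each generator preserves the union of these supports, so there are just $2m$ coordinates. Orthogonal projection gives
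$$\mathrm{sp}(\eps_i)=e_i/2,\qquad\mathrm{sp}(\eps_{i+m})=-e_i/2.$$
Since $\Gamma$ contains the Weyl group, the orbit of $\eps_1$ is $\{\eps_a\}$ or $\{\pm\eps_a\}$. A multiple of $\eps_1$ gives type (A) or (D).
\end{proof}

The section $\eps$ defines a rational map $p_\eps:\mathcal F_t\dashrightarrow\A_t$ over $B_t$.

\begin{lemma}\label{curve}
For general $(b,t)$, the image of $p_\eps$ in $\A_{b,t}$ is a curve.
\end{lemma}

\begin{proof}
The image is not a point, since $\mathrm{sp}(\eps)\neq0$. Replace $\lambda$ by a general $\P^2$ of lines through $b$, and resolve the resulting threefold over $Z$ so that $p$ becomes a morphism. Let $H$ be the pullback of the class of a line in $\P^2$ and let $Q=p^*\Theta$. Both are nef on fibres.

On each component of the special fibre that dominates $\P^2$, the base points give maps $z_i$ to $C_b$. Numerically, $Q$ is a multiple of $\sum_iz_i^*(z+\sigma z)$, where $z\in C_b$ is general. This divisor is the locus of lines contained in $H_z$, whose class is $H$. So $Q\equiv cH$ on these components, for a constant $c$. Together they contribute $c^2|\Gamma|$ to $Q^2$.

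On the general fibre $H^2=|\Gamma|$, and $Q\cdot H=c|\Gamma|$ by Lemma~\ref{regular}. The Hodge index theorem gives $Q^2\leq c^2|\Gamma|$. Hence $Q^2=0$ on every other component of the special fibre.

The class $Q_\eps=p_\eps^*\Theta_b$ is nef on fibres, and so is $c'Q-Q_\eps$ for large $c'$. Thus $Q_\eps^2=0$ on those other components. On the dominating components $p_\eps$ factors through $C_b$, by Lemma~\ref{orbit}, so again $Q_\eps^2=0$. Therefore $Q_\eps^2=0$ on the general fibre, and its image under $p_\eps$ is a curve. As the $\P^2$ was general, the lemma follows.
\end{proof}

\subsection{The surface}

Fix a very general $t$ close to $0$.

\begin{lemma}\label{surface}
There are a smooth projective surface $S$, a non-zero holomorphic two-form $\omega$ on $S$, and a morphism from $S$ onto a non-degenerate surface $T\subset\P(W^\vee)$, with the following properties.
\begin{enumerate}[(i)]
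\item For general $b$, the curve $C=C_{b,t}$ cut out on $S$ by $b$ is the normalization of the curve of Lemma~\ref{curve}.
\item The Gauss map of $C\rightarrow\A_{b,t}$ is induced by $S\rightarrow T$, and the ramification divisor of $C\rightarrow\A_{b,t}$ has degree $K_S\cdot C$.
\item The base points of a general pencil form the $\Gamma$-set $\Xi$. In particular $C^2=2mk$.
\item If $\Xi=-\Xi$, then $-1$ induces an involution $\iota$ of $S$ over $T$, and $\iota^*\omega=-\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The abelian scheme $\A_t$ is a quotient of $T^*B_t$ over $B_t\cap\B^0$, and inherits the canonical symplectic form. The difference map $X_t\times_{B_t}X_t\dashrightarrow\A_t$ pulls this form back to $\mathrm{pr}_1^*\Omega_t-\mathrm{pr}_2^*\Omega_t$. So the form is algebraic and extends to a smooth compactification of $\A_t$. Let $\eta$ be its restriction to the closure $\mathcal C$ of the image of $p_\eps$, which has dimension $N+1$. The pullback of $\eta$ to a smooth projective model of $\mathcal F_t$ is holomorphic, so it comes from the base of the $\P^1$-bundle. Hence the curves $p_\eps(\ell)$ are tangent to the kernel of $\eta$.

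Let $z\in\mathcal C$ be a general point, lying over $b$. The tangent line at $z$ to the fibre of $\mathcal C\rightarrow B_t$ lies in $\mathrm{Lie}\,\A_{b,t}=T_b^*B_t$. It is conormal to a hyperplane $H(z)$ through $b$. Pairing with this tangent line shows that the kernel of $\eta$ at $z$ injects into $T_bH(z)$. The lines $\ell$ for which $p_\eps(\ell)$ passes through $z$ form a family of dimension $(2N-1)-(N+1)=N-2$. They lie in $H(z)$, so they are dense among the lines through $b$ in $H(z)$. It follows that $\eta$ has rank two, and that the leaf of its kernel through $z$ projects locally isomorphically to $H(z)$.

Thus $z\mapsto H(z)$ is constant on leaves, and the closure $T$ of its image has dimension at most two. On the curve over a very general $b$ it is the Gauss map. This curve generates the simple abelian variety $\A_{b,t}$, so its Gauss image spans the hyperplane of $\P(W^\vee)$ defined by $b$. Hence $T$ is a non-degenerate surface.

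Let $S$ be a resolution of the Stein factorization of $\mathcal C\dashrightarrow T$. A general fibre of $\mathcal C\dashrightarrow S$ is the closure of a leaf. It is generically finite over a hyperplane, and general lines of this hyperplane lift to it, so it is birational to the hyperplane. Therefore $\mathcal C$ is birational to the incidence variety in $\P(W)\times S$, which proves (i). This variety is a $\P^{N-1}$-bundle over $S$, so $\eta$ descends to a holomorphic form $\omega$.

The one-form on $\A_{b,t}$ given by $w\in W/\C b$ pulls back to $\pm\mathrm{Res}_C(w\omega/b)$. As $W$ has no base points on $S$, the common zeros of these forms are the zeros of $\omega$ on $C$. This proves (ii). A general $z\in C$ determines the unique line of $\lambda$ in $H(z)$, and distinct sections in $\Xi$ take distinct values at $b$. So $\Y_t/\mathrm{Stab}(\eps)\rightarrow C$ is birational, which proves (iii). For (iv), note that $-1$ preserves $\mathcal C$ and $H(z)$ and negates $\eta$, and choose the resolution equivariantly.
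\end{proof}

\begin{lemma}\label{canonical}
We have $K_S\cdot C\leq2$. If $k=1$ then $K_S\cdot C=0$, and the curves $C_{b,t}$ belong to a smooth family whose special fibre is the spectral curve $C_b$. Their maps to $\A_{b,t}$ specialize to the Abel-Prym map, composed with an isogeny.
\end{lemma}

\begin{proof}
By Lemma~\ref{regular}, $p_\eps$ is a morphism on $\Y'=\Y/\mathrm{Stab}(\eps)$. By Lemma~\ref{orbit}, the normalization of $\Y'_0$ maps to $C_b$ over $\lambda$, with total degree $k$. There $p_\eps$ factors through an immersion $C_b\rightarrow\A_{b,0}$, the Abel-Prym map composed with an isogeny.

If two branches of $\Y'_0$ meet, they do so over a line $\ell$ in the branch divisor. They then give two base points of $\ell$ with the same image in $\A_{b,0}$. These coincide, by Lemma~\ref{independent} and the fact that at most one base point lies on $\Sigma$. So we have a continuous map $\Y'_0\rightarrow C_b$.

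A tubular neighbourhood of the immersion gives a complex manifold $\mathcal N\supset C_b$ with a local isomorphism $\mathcal N\rightarrow\A_b$. We have just lifted $p_\eps$ to $\mathcal N$ along the compact set $\Y'_0$, so it lifts over a small disc in $Z$. Its image is a flat family of compact curves $C'_t\subset\mathcal N$. The general one has normalization $C$. The special one is supported on $C_b$ and has multiplicity $k$.

A point where the normalization map ramifies to order $a$ contributes at least $a$ to the arithmetic genus. By Lemma~\ref{surface} and adjunction,
$$\chi(\O_{C'_0})=\chi(\O_{C'_t})\leq\chi(\O_C)-K_S\cdot C=-mk-\tfrac32K_S\cdot C.$$
Note that $K_S\cdot C\geq 0$. If $k=1$, then $C'_0$ is $C_b$ with possible embedded points, so $\chi(\O_{C'_0})\geq-m$. Hence $K_S\cdot C=0$ and $C'_0=C_b$.

If $k=2$, removing the embedded points leaves a double structure on $C_b$ inside $\mathcal N_0$. The ideal of $C_b$ in it is a line bundle quotient of the conormal bundle, so it has degree at least $-3$ by~(\ref{slope}). Hence $\chi(\O_{C'_0})\geq-2m-3$, and $K_S\cdot C\leq2$.
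\end{proof}

\begin{lemma}\label{typeB}
Types (A) and (D) do not occur.
\end{lemma}

\begin{proof}
We first show that the irregularity $q(S)$ is at most three. Since $\omega\neq0$, the canonical class of the minimal model pulls back to a nef class $K'$, with $K'\cdot C\leq2$. The Hodge index theorem gives $K'^2\leq4/C^2<1$, so $S$ is not of general type. In Kodaira dimension zero, $q(S)\leq2$. Otherwise $S$ is elliptic over a curve of some genus $h$. The canonical bundle formula gives $2h-2\leq K'\cdot C\leq2$, and so $q(S)\leq h+1\leq3$.

In type (A), the fibres of $S\rightarrow T$ partition the base points of a general pencil into $\deg T>1$ blocks, which are permuted by $\Gamma$. The symmetric group is primitive, so $S\rightarrow T$ is birational. In type (D), the same argument shows that $S/\iota\rightarrow T$ is birational. Thus (R) applies to $\H^1(C)$ in the first case and to $\H^1(C)^-$ in the second.

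These local systems are semisimple and contain $V$. Their constant parts come from $\H^1(S)$. Their rank is therefore at most $2N+2q(S)\leq2N+6$. On the other hand $g(C)\geq mk+1$, so the rank is at least $2m$; in type (D) this uses Hurwitz's formula. This is impossible, since $m-N=n(2n-1)d\geq4$.
\end{proof}

We can now state the converse in its precise form.

\begin{thm}\label{converse}
Let $g\geq5$, and let $\X\rightarrow\B\rightarrow Z$ be a compact deformation of the $\Sp(2n)$-Hitchin system of $\Sigma$. For very general $t$ close to $0$ there is a K3 surface $S_t$ with an anti-symplectic involution $\iota$ such that:
\begin{enumerate}[(i)]
\item $\iota$ fixes pointwise a curve $\Sigma_t$ of genus $g$, and $\Sigma_t\rightarrow\Sigma$ in $\mathcal M_g$ as $t\rightarrow0$;
\item $B_t$ is the system of curves in $|2n\Sigma_t|$ pulled back from $S_t/\iota$;
\item the fibre of $X_t\rightarrow B_t$ over a general curve $C$ is isogenous to the Prym variety of $C\rightarrow C/\iota$.
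\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{typeB} we are in type (B), so $K_S\cdot C=0$. The map $S\rightarrow T$ therefore factors through the minimal model $S_t$. By the Hodge index theorem $S_t$ has numerically trivial canonical class. Since $\omega\neq0$, it is a K3 or abelian surface. The involution $\iota$ is biregular and anti-symplectic on $S_t$, so its fixed locus is a smooth curve, possibly disconnected. Let $\Sigma'_t$ be the pushforward of this curve to $\P(W^\vee)$, as a cycle.

On the smooth family of Lemma~\ref{canonical}, the involution $\iota$ specializes to $\sigma$. So it has $4nd$ fixed points on $C_{b,t}$, and their Gauss images converge to the section of $\Sigma\subset\P(W^\vee)$ by $b$. Thus the cycles $\Sigma'_t$ have degree $4nd$, and any limit of a sequence of them as $t\rightarrow0$ has the same very general hyperplane sections as $\Sigma$. They therefore converge to $\Sigma$. This cycle is smooth, connected, and of multiplicity one. So for small $t$ the cycle $\Sigma'_t$ is a smooth connected curve close to $\Sigma$ in $\mathcal M_g$. It is the isomorphic image of a fixed curve $\Sigma_t$. The fixed curves of an automorphism of an abelian surface are elliptic, so $S_t$ is a K3 surface. This proves (i).

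We have $C^2=8n^2d$, $\Sigma_t^2=2d$, and $C\cdot\Sigma_t=4nd$. Equality holds in the Hodge index theorem, so $C\sim2n\Sigma_t$. Filtering by the order of vanishing along $\Sigma_t$ shows that the sections pulled back from $S_t/\iota$ form a space of dimension at most $\sum_{j=0}^nh^0(K_{\Sigma_t}^{2j})=N+1$. This space contains $W$, which proves (ii). Finally, the Prym variety of $C\rightarrow C/\iota$ has dimension $N$. It maps onto $\A_{b,t}$, because $C$ generates $\A_{b,t}$ and $\iota$ is induced by $-1$. This proves (iii).
\end{proof}

Theorem~\ref{main} now follows. Condition (c) implies (a) and (b) by Lemma~\ref{existence}. A family as in (b), understood with its symplectic forms, becomes a compact deformation once we remove the hyperplane at infinity from its special base. Condition (a) implies (c) by Lemma~\ref{locus}(i) if $g\leq6$, and by Theorem~\ref{converse} and Lemma~\ref{locus}(ii) if $g\geq5$. The remaining assertions are Lemma~\ref{locus}(i).

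\begin{remark}
The compactification in~\cite{ss21} has base $\P^N$, and nearby deformations of this base are smooth. So for $\Sigma\notin\D_g$ it cannot be deformed, together with its base and symplectic form, to any Lagrangian fibration on a projective symplectic variety.
\end{remark}

\begin{question}
Does Theorem~\ref{main} remain true if the bases $B_t$ may be singular? We have not settled this. Our argument needs the lines provided by Lemma~\ref{base}.
\end{question}

\end{document}
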